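\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\hK}{\widehat K}
\newcommand{\hr}{\widehat r}
\newcommand{\diff}{\mathit{Diff}(\mathbb C,0)}

\begin{document}

\title[The Galoisian envelope: the general case]{The Galoisian envelope of a germ of foliation:\\ the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textit{Abstract.} {\footnotesize We give a geometric criterion and a formal criterion for the Galois reducibility of an arbitrary germ of codimension one holomorphic foliation. The dimension is arbitrary, and dicritical components and saddle-nodes are allowed. The transverse rank of the Galois groupoid equals its formal counterpart, except for an explicit class of germs of formal rank one. In that class it is the rank of a single germ of diffeomorphism. This extends results of E.~Paul on quasi-homogeneous germs in the plane.}

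\section*{Introduction}

Let $\F$ be a germ of singular holomorphic foliation of codimension one on $(\C^n,0)$. The size of its Galois groupoid, in the sense of B.~Malgrange \cite{MAL}, is measured by the \emph{transverse rank} $r(\F)\in\{0,1,2,3,\infty\}$. The germ is \emph{Galois reducible} when this rank is finite. A theorem of Malgrange and G.~Casale \cite{CAS2} identifies $r(\F)$ with the least order of a meromorphic transverse structure. A structure of order $0$ is a first integral, and one of order $1$ is a power of a closed one-form defining $\F$. Structures of order $2$ (the Liouvillian case) and $3$ (the Riccati case) are given by Godbillon--Vey sequences
$$d\omega=\omega\wedge\omega_1,\qquad d\omega_1=\omega\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2,$$
with $\omega_2=0$ in order $2$. If we replace the field $K$ of meromorphic germs by the fraction field $\hK$ of the ring of formal series, we obtain the \emph{formal rank} $\hr(\F)\le r(\F)$.

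Formal first integrals were treated by J.-F.~Mattei, R.~Moussu and D.~Cerveau \cite{MM,CMA}, and \cite{CMA} also studies formal integrating factors. The reducible germs with a reduced singularity were determined by M.~Berthier, F.~Touzet and Casale \cite{BT,TOU,CAS2}. E.~Paul constructed formal Liouvillian first integrals from solvable holonomy \cite{P1}. In \cite{P2} he considered the perturbations of a quasi-homogeneous hamiltonian foliation $dh=0$ of the plane which preserve the curve $h=0$. He proved that such a germ is reducible if and only if one holonomy group is. He also proved that, outside an exceptional case, reducibility is a formal property and forces $r(\F)\le2$. He left open the other non-dicritical germs, the dicritical germs, and higher dimensions.

We give criteria which apply to all germs. For $n=2$, consider the exceptional divisor of a reduction of singularities. We call \emph{cuts} the singular corners without holomorphic first integral, and the saddle-nodes whose weak separatrix lies in the divisor. The cuts and the dicritical components split the invariant part of the divisor into \emph{blocks}. The holonomy groups of a block $B$ combine into one group $G_B\subset\diff$. The structures carried by adjacent pieces can be compared, which leads to the notion of compatible family of section \ref{geom}.

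\medskip
\textbf{Theorem 1.} \textit{For every germ $\F$ on $(\C^2,0)$, the rank $r(\F)$ is the least order of a compatible family consisting of a meromorphic $G_B$-invariant structure for each block $B$ and a rational structure on each dicritical component. If there is no cut and no dicritical component, $r(\F)$ is the rank of the Galois envelope of a single group.}
\medskip

Compatibility is a real condition: we construct irreducible germs for which every $G_B$ has rank at most two.

We say that $\F$ is \emph{exceptional} if it is non-dicritical, if no saddle-node has its weak separatrix in the divisor, and if each $G_B$ is an infinite group whose elements tangent to the identity form a cyclic, possibly trivial, subgroup. For $n>2$ these notions refer to a generic plane section. Our main result is the following.

\medskip
\textbf{Theorem 2.} \textit{Let $\F$ be any germ of codimension one foliation on $(\C^n,0)$.}

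(a) \textit{If $\F$ is not exceptional, then $r(\F)=\hr(\F)$. If moreover $r(\F)\neq0$, every formal transverse structure of $\F$ converges.}

(b) \textit{If $\F$ is exceptional, then $\hr(\F)=1$ and $r(\F)$ is the rank of the Galois envelope of $g$, where $g$ is any non-periodic element of any group $G_B$. Thus $\F$ is reducible if and only if $g$ is analytically linearizable or has unitary or binary invariants.}

\textit{In particular $r(\F)=\hr(\F)$ as soon as $\hr(\F)\ne1$. The pairs $(\hr,r)$ which occur are exactly $(0,0)$, $(2,2)$, $(3,3)$, $(\infty,\infty)$ and $(1,1)$, $(1,2)$, $(1,3)$, $(1,\infty)$.}
\medskip

Outside the exceptional class, reducibility therefore amounts to the formal solvability of an explicit linear system, which is expressed by algebraic conditions on the jets of $\F$ (corollary \ref{algo}). Inside this class no formal criterion can exist (section \ref{ex}). Finally we examine Paul's conclusion that non-exceptional reducible germs are Liouvillian.

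\medskip
\textbf{Theorem 3.} \textit{Let $\F$ be a non-dicritical germ on $(\C^2,0)$. Assume that no saddle-node has its weak separatrix in the divisor and that all corners have a negative real ratio of eigenvalues. Then $\hr(\F)\neq3$. Hence, if $\F$ is reducible and not exceptional, it is Liouvillian. Both conclusions may fail without the hypothesis on the corners.}
\medskip

The method of extending a transverse object along the divisor comes from \cite{MM}. It is applied to affine structures in \cite{P1}, and to convergent projective structures in \cite{CS,P2}. The groups $G_B$ are a variant of the virtual holonomy of \cite{CLS}, and the one-variable rigidity that we use is that of \cite{CMO}. The extension of a convergent projective structure from a plane section is due to B.~Claudon, F.~Loray, J.~V.~Pereira and Touzet \cite{CLPT}; we also need its formal version.

\section{Invariant structures for a subgroup of $\diff$}

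A \emph{structure} on $(\C,0)$ is one of the following objects, with coefficient in $\C((z))$. We indicate its pull-back by a non-constant germ $\varphi$, and $S$ is the Schwarzian derivative.
\begin{itemize}
\item Order $0$: a non-constant function $h$, with $\varphi^*h=h\circ\varphi$.
\item Order $1$: a non-zero differential $a\,dz^m$, $m\ge1$, with the usual pull-back.
\item Order $2$: a series $u$, with $\varphi^*u=(u\circ\varphi)\varphi'+\varphi''/\varphi'$.
\item Order $3$: a series $q$, with $\varphi^*q=(q\circ\varphi)\varphi'^2+S\varphi$.
\end{itemize}
The equations $\varphi^*\tau=\tau$, for convergent structures $\tau$, are those of the proper D-groupoids on a disc \cite{CAS1}. So the rank $r(G)$ of the Galois envelope of $G\subset\diff$ is the least order of a convergent $G$-invariant structure.

The rules $h\mapsto dh$, $a\,dz^m\mapsto a'/(ma)$ and $u\mapsto u'-u^2/2$ raise the order by one and commute with pull-backs. We write $u_\eta$ and $q_\eta$ for the structures thus induced by a structure $\eta$ of order one. They do not change if $\eta$ is replaced by a power or a constant multiple. Two structures of order $2$ differ by a one-form, and two of order $3$ by a quadratic differential. If $\rho$ is a finite germ, a structure invariant under the deck group of $\rho$ is $\rho^*\tau$ for a unique $\tau$, and the two converge simultaneously.

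\begin{lem}\label{one}
A non-periodic $g\in\diff$ preserves a non-zero formal meromorphic one-form $\eta=\eta_g$. The $g$-invariant structures are
$$c\,\eta^m\ \ (c\neq0),\qquad u_\eta+c\,\eta,\qquad q_\eta+c\,\eta^2,\qquad\text{with } c\in\C.$$
\end{lem}

\begin{proof}
If $g'(0)$ is not a root of unity, take $\eta=dw/w$ in a formal linearizing coordinate $w$. Invariant functions are then constant. Otherwise some iterate of $g$ is $\exp\theta$, where $\theta\neq0$ is a formal vector field of order at least two. By uniqueness $g$ preserves $\theta$, and we define $\eta$ by $\eta(\theta)=1$. If $h$ is invariant, the coefficients of $h\circ\exp(t\theta)-h$ are polynomials in $t$ which vanish on $\mathbb Z$. Hence $\theta h=0$ and $h$ is constant. In both cases, dividing an invariant differential by a power of $\eta$ gives the list.
\end{proof}

The rank $r(g)$ of a non-periodic germ is known \cite{CAS1}. It is $1$ exactly when $\eta_g$ converges. Suppose that $\eta_g$ diverges. If $g'(0)$ is not a root of unity, the rank is infinite. Otherwise it is $2$ when the \'Ecalle--Voronin invariants are unitary, $3$ when they are binary and not unitary, and infinite in the other cases.

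Let $G^1$ denote the subgroup of elements of $G$ tangent to the identity. We call $G$ \emph{exceptional} if it is infinite and $G^1$ is cyclic. Unlike \cite{CMO}, we allow $G^1$ to be trivial.

\begin{lem}\label{group}
Let $G\subset\diff$ be finitely generated.

(a) If $G$ is exceptional, it contains non-periodic elements. They all have the same form $\eta$, up to a constant, and $G$ preserves $\eta$ up to sign.

(b) Suppose that $G$ preserves a structure and that $G^1\ne\{1\}$. Then $G^1\subset\exp(\C\theta)$ for one formal vector field $\theta$, and $G$ preserves the line $\C\theta$. If $G^1$ is not cyclic, every $G$-invariant structure converges.
\end{lem}

\begin{proof}
(a) If $G^1$ is trivial, $G$ is an infinite finitely generated subgroup of $\C^*$, so it has a non-periodic element $g$. As $G$ is abelian, it multiplies $\eta_g=dw/w$ by constants, and these equal $1$ because of the residue. If $G^1$ is generated by $\exp\theta\ne1$, then $G$ normalizes it and sends $\theta$ to $\pm\theta$. In both cases the square of any non-periodic element $g$ preserves $\eta$, so that $\eta_g$ is proportional to $\eta$.

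(b) The group preserves a structure $q$ of order three. If $\exp\theta\in G^1$, polynomiality in $t$ shows as above that all the $\exp(t\theta)$ preserve $q$. Thus
$$\theta'''+2q\theta'+q'\theta=0.$$
Let $s\ge2$ be the order of a non-zero solution. If $q$ has a pole of order $d>2$, the lowest term gives $2s=d$. If $q=\gamma z^{-2}+\cdots$, it gives $s(s-2)+2\gamma=0$, which has at most one root $s\geq2$. So $s$ is determined by $q$, and the solutions of order at least two form a line $\C\theta$. This line is preserved by $G$, since $G^1$ is normal. By the theorem of \'Ecalle and Liverpool \cite{EC,LIV}, the set of $t\in\C$ for which $\exp(t\theta)$ converges is a cyclic group unless $\theta$ converges. If $G^1$ is not cyclic, $\theta$ therefore converges, and lemma \ref{one} concludes.
\end{proof}

\section{A geometric criterion for arbitrary germs}\label{geom}

\textit{Transverse structures.} Choose coordinates in which $\F$ is defined by $\omega=dy-\sum p_i\,dx_i$, with $p_i$ meromorphic, and put $X_i=\partial_{x_i}+p_i\partial_y$. A \emph{structure of $\F$}, of order $0$, $1$, $2$ or $3$, is a solution of the corresponding system
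\begin{equation}\label{sys}
\begin{aligned}
&X_ih=0\quad(h\text{ non-constant}),\\
&X_ia+m(p_i)_y\,a=0\quad(a\neq0,\ m\geq1),\\
&X_iu+(p_i)_y\,u+(p_i)_{yy}=0,\\
&X_iq+2(p_i)_y\,q+(p_i)_{yyy}=0 .
\end{aligned}
\end{equation}
These are the equations satisfied by $H$, $H_y^m$, $H_{yy}/H_y$ and $S_yH$ when $H$ is a first integral. By the chain rule, a change of coordinates or a blow-up acts on the unknown by an invertible affine substitution with convergent meromorphic coefficients. The notion is therefore intrinsic, for convergent and for formal coefficients. In a flow box it reduces to that of section 1, in the transverse variable.

The second system says that $a^{1/m}\omega$ is closed. Put $\omega_1=-\sum(p_i)_y\,dx_i$. The last two systems say that
$$(\omega,\ \omega_1+u\omega,\ 0)\qquad\text{and}\qquad \Big(\omega,\ \omega_1,\ q\omega-\sum(p_i)_{yy}\,dx_i\Big)$$
are Godbillon--Vey sequences. The usual gauge transformations bring any sequence of length two or three to these forms, over the same field. So $r(\F)$ and $\hr(\F)$ are the least orders of a structure with coefficient in $K$ and in $\hK$ respectively.

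\medskip
Until section \ref{high} we take $n=2$. Let $\pi$ be a reduction of singularities \cite{SEI}, with at least one blow-up, and $E=\pi^{-1}(0)$. We may assume that the dicritical components are pairwise disjoint and everywhere transverse to the foliation, which we still denote by $\F$.

\medskip
\textit{Transversely formal functions.} A function is \emph{transversely formal} along a curve $\Gamma=\{x=0\}$ if it lies in $\mathcal O(\Delta)[[x]]$ for a disc $\Delta$ in the variable $y$. At a normal crossing we require this along both branches. Let $\widehat{\mathcal M}$ be the sheaf of local quotients of such functions. Elements of $\hK$ lift to sections of $\widehat{\mathcal M}$ along $E$. A section \emph{converges at} $p$ if it equals a meromorphic germ in the fraction field of the formal local ring at $p$. This is an open condition on $p$.

Let $f$ be a germ of $\widehat{\mathcal M}$ at $p=(0,0)\in\Gamma$. Take a closed disc $\Delta$ on which the first non-zero coefficient of its denominator vanishes at most at $0$. Weierstrass preparation and division in $\mathcal O(\Delta)[[x]]$ give
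\begin{equation}\label{W}
x^jf=h+R/P,\qquad h\in\mathcal O(\Delta)[[x]],\quad P,R\in\C[[x]][y],
\end{equation}
with $P$ distinguished and $\deg R<\deg P$.

\begin{lem}\label{levi}
(a) If $f$ converges at the points of $\Gamma\setminus\{p\}$ near $p$, it converges at $p$.

(b) A global section $f$ of $\widehat{\mathcal M}$ along $E$ comes from $\hK$. If it converges at every point of $E$, it comes from $K$.
\end{lem}

\begin{proof}
(a) Write $x^jf=\sum f_\nu(y)x^\nu$. For $\Delta$ small, compactness gives $|f_\nu|\le C^{\nu+1}$ on $\partial\Delta$. The coefficients of $R/P$, as a series in $x$, are polynomials in $1/y$ without constant term. So (\ref{W}) is the Laurent decomposition of each $f_\nu$. By Cauchy's estimates, $h$ converges and $R/P=\sum_{i\ge1}c_i(x)y^{-i}$ with $c_i\in\C\{x\}$. The coefficients of $P$ give a linear recurrence for the $c_i$ over $\C((x))$. A homogeneous linear system which has a non-zero solution in an extension field has one in its field of definition. Hence the $c_i$ satisfy a linear recurrence over the field of convergent Laurent series. Therefore $R/P$ is a quotient of two elements of $\C\{x\}[y]$.

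(b) Cover $E$ by finitely many discs on which $f$ is a quotient. Outside finitely many points, the denominators vanish only along $E$. At each remaining point, every formal branch of the denominator lies in $E$ or projects onto a formal curve of $(\C^2,0)$. So there is a non-zero formal series $\Phi$ such that $f\,\pi^*\Phi$ is a formal power series at each point of $E$. By (\ref{W}) and the uniqueness of the formal Weierstrass division, $f\,\pi^*\Phi$ is transversely formal. By Grauert's theorem on formal functions it comes from a formal series on $(\C^2,0)$. The last assertion is Levi's extension theorem.
\end{proof}

\textit{Traces.} Let $\sigma$ be a structure with coefficient in $\widehat{\mathcal M}$ along a curve $\Gamma$. At a regular point of $\F$, take a flow box $(s,z)$ with $\F=\{dz=0\}$. The coefficient of $\sigma$ is annihilated by $\partial_s$.

If $\Gamma=\{z=0\}$ is invariant, this coefficient lies in $\C((z))$. We obtain a structure on a transversal, the \emph{trace} of $\sigma$. Structures along the regular part of $\Gamma$ correspond in this way to the structures invariant under the holonomy of $\Gamma$. Such a structure converges at one regular point, or at all of them, if and only if its trace converges.

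If $\Gamma=\{s=0\}$ is transverse, the coefficient is a meromorphic function of $z$. So $\sigma$ converges along every dicritical component $D$, and its trace is a rational structure on $D\simeq\mathbb P^1$.

\medskip
\textit{Reduced singularities.} A separatrix is \emph{strong} unless it is the weak separatrix of a saddle-node. A reduced singular point $p$ is \emph{integrable} if it has a holomorphic first integral. It then has one of the form $F_p=x^ay^b$, with $a,b$ coprime.

At a non-integrable point we use two classical facts \cite{MM,MR1,MR2}; see also \cite{DL}. First, the holonomy of a strong separatrix is not periodic. Second, the transformation to the formal normal form can be taken transversely formal along the strong separatrices. (At a non-degenerate point one normalizes modulo successive powers of $xy$, and no small divisor appears at any single step.) The normal form is defined by a closed meromorphic one-form. Its pull-back is a closed form $\eta_p$ defining $\F$, with coefficients in $\widehat{\mathcal M}$ along the strong separatrices. At a non-resonant point, $\eta_p$ is logarithmic.

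For convergent structures, the next lemma is in \cite{CAS2}.

\begin{lem}\label{strong}
Let $\Gamma$ be a strong separatrix at $p$. Every structure $\tau$ invariant under its holonomy is the trace of a unique structure at $p$ with coefficient in $\widehat{\mathcal M}$ along the strong separatrices. This structure converges if $\tau$ does. If $p$ is not integrable, it has the form
\begin{equation}\label{line}
c\,\eta_p^m,\qquad u_{\eta_p}+c\,\eta_p\qquad\text{or}\qquad q_{\eta_p}+c\,\eta_p^2 .
\end{equation}
\end{lem}

\begin{proof}
If $p$ is integrable, the holonomy generates the deck group of the restriction of $F_p$ to a transversal $T$. So $\tau=(F_p|_T)^*\tau_0$, and we take $F_p^*\tau_0$. Otherwise the trace of $\eta_p$ is a one-form invariant under a non-periodic holonomy, and lemma \ref{one} gives (\ref{line}). Uniqueness holds because the coefficients of the expansion along $\Gamma$ are meromorphic on a disc. Convergence follows from lemma \ref{levi}(a).
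\end{proof}

Weak separatrices behave differently.

\begin{lem}\label{weak}
Let $p$ be a saddle-node with a convergent weak separatrix $\Gamma$. Every structure at $p$ with coefficient in $\widehat{\mathcal M}$ along $\Gamma$ converges.
\end{lem}

\begin{proof}
We use the sectorial normalization theorem \cite{HKM,MR1}. There are analytic coordinates $(x,y)$ with $\Gamma=\{y=0\}$, an integer $\kappa\geq1$, a sector $V$ of opening greater than $\pi/\kappa$, and a holomorphic function $Y$ on $V\times\{|y|<\varepsilon\}$, tending uniformly to $y$ as $x\to0$, such that $\F$ is given by
$$dY=\beta(x)Y\,dx,\qquad\beta=(1+\lambda x^\kappa)/x^{\kappa+1}.$$
The function $e(x)=\exp\int\beta$ grows exponentially along some rays of $V$ and decays exponentially along others. Since $Y(x,0)$ is a bounded multiple of $e$, it is zero.

In the coordinates $(x,y)$, the coefficient of the structure is a Laurent series in $y$ whose coefficients are meromorphic at $x=0$. In the coordinates $(x,Y)$ it is thus $\sum_\nu Q_\nu(x)Y^\nu$, where each $Q_\nu$ has at most polynomial growth in $1/|x|$ on $V$. Let $w$ be $0$, $m$, $1$ or $2$ according as the order is $0$, $1$, $2$ or $3$. Then (\ref{sys}) reads
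$$Q_\nu'+(\nu+w)\beta Q_\nu=0,\qquad\text{that is}\qquad Q_\nu=c_\nu\,e^{-\nu-w}.$$
The growth condition forces $c_\nu=0$ for $\nu\ne-w$. So the coefficient is $c_{-w}Y^{-w}$, which converges at the points $(x,0)$ with $x\in V$. Hence the trace converges, and lemma \ref{levi}(a) applies.
\end{proof}

\textit{Blocks.} A saddle-node is \emph{tangent} if its weak separatrix lies in $E$. The \emph{cuts} are the non-integrable singular corners and the tangent saddle-nodes. A \emph{block} is a maximal union of invariant components connected through integrable corners.

For each invariant component $D$, fix a transversal $T_D$, the holonomy group $G_D$ acting on it, and a path in $D$ from $T_D$ towards each singular point. At an integrable corner $p\in D$, the first integral $F_p$ then induces a finite germ $F_{p,D}$ on $T_D$.

For each block $B$ there are a germ of disc $W_B$ and finite germs $\rho_D:W_B\to T_D$, for $D\subset B$, such that
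$$F_{p,D}\circ\rho_D=F_{p,D'}\circ\rho_{D'}\qquad\text{at every corner } p=D\cap D'\text{ of }B.$$
They are built by induction along the tree $B$. To add $D'$, write $F_{p,D'}=z^b$, precompose the maps already built with $w\mapsto w^b$, and let $\rho_{D'}$ be a $b$-th root of $F_{p,D}\circ\rho_D$.

Let $G_B$ be the group generated by all the \emph{lifts}, that is by the diffeomorphisms $\varphi$ of $W_B$ such that $\rho_D\circ\varphi=h\circ\rho_D$ for some $D\subset B$ and $h\in G_D$. It is finitely generated and contains the deck groups of the $\rho_D$. Our results hold for any of these choices.

A $G_B$-invariant structure $\tau_B$ is $\rho_D^*\tau_D$ for a unique $G_D$-invariant structure $\tau_D$. At a corner $p=D\cap D'$ of $B$, write $\tau_D=F_{p,D}^*\tau_0$ and $\tau_{D'}=F_{p,D'}^*\tau_0'$. Pulling back to $W_B$ gives $\tau_0=\tau_0'$, so $\tau_D$ and $\tau_{D'}$ are the traces of $F_p^*\tau_0$. Conversely, the traces of a structure along $B$ pull back to one $G_B$-invariant structure, which we call its trace on $W_B$.

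A \emph{compatible family} consists of a $G_B$-invariant structure $\tau_B$ for each block and a rational structure $\tau_D$ on each dicritical component. They have the same order, and the same $m$ in order one, and they satisfy two conditions.
\begin{itemize}
\item[(C1)] If a dicritical component $D$ meets $B$ at $p$, then $\tau_B$ induces the germ of $\tau_D$ on the transversal $(D,p)$.
\item[(C2)] At each cut $p$, the structures induced along the branches of $E$ are the traces of one structure at $p$ with coefficient in $\widehat{\mathcal M}$.
\end{itemize}
At a non-degenerate cut, (C2) is one scalar equation: the two sides must give the same constant $c$ in (\ref{line}). At a tangent saddle-node, lemmas \ref{strong} and \ref{weak} show that the local structures correspond to the convergent structures invariant under the strong holonomy.

The following statement contains Theorem 1.

\begin{thm}\label{glue}
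Taking traces is a bijection from the formal structures of $\F$ onto the compatible families. A formal structure converges as soon as one of its traces converges.
\end{thm}

\begin{proof}
The traces of a formal structure form a compatible family, and they determine it. Conversely, a compatible family defines a structure along the regular part of each component, and (C1) makes these agree at the regular corners. We have seen that they extend across the integrable corners, and they extend across the cuts by (C2). Any other singular point lies on a single component, which is a strong separatrix there, and lemma \ref{strong} applies. By lemma \ref{levi}(b) we obtain a structure with coefficient in $\hK$.

Let $U\subset E$ be the open set where a given formal structure converges. If $U$ meets a component $D$, it contains all the regular points of $\F$ on $D$. By lemma \ref{levi}(a) it then contains $D$, so it meets the neighbours of $D$. As $E$ is connected, $U$ is empty or equal to $E$. In the latter case the structure converges, by lemma \ref{levi}(b).
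\end{proof}

In the situation of \cite{P2}, each non-principal component carries at most two singular points, all non-degenerate. Lemma \ref{strong} then transports any structure invariant under the principal holonomy group along the rest of $E$. This gives back the geometric criterion of \cite{P2}.

\section{A formal and algorithmic criterion}

Recall that $\F$ is exceptional if it has no dicritical component and no tangent saddle-node, and if all the groups $G_B$ are exceptional. We first prove assertions (a) and (b) of Theorem 2 in dimension two.

\begin{thm}\label{main}
(a) If $\F$ has a divergent formal structure, then $r(\F)=0$ or $\F$ is exceptional.

(b) If $\F$ is exceptional, it has a formal invariant quadratic differential, and $\hr(\F)=1$. Moreover $r(\F)=r(g)$ for every non-periodic element $g$ of every $G_B$.
\end{thm}

\begin{proof}
(a) By theorem \ref{glue}, all the traces of the structure diverge. So there is no dicritical component, and by lemma \ref{weak} there is no tangent saddle-node. By lemma \ref{group}(b), each $G_B$ is finite or exceptional. Suppose that some $G_B$ is finite. The local holonomy at a cut is non-periodic, and so are its lifts. Hence $B$ carries no cut, and $B=E$. A non-constant holomorphic $G_B$-invariant function is then a compatible family, and $r(\F)=0$.

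(b) Let $\eta_B$ be the form attached to $G_B$ by lemma \ref{group}(a). Let $p$ be a cut on $B$; it is a non-degenerate corner. The trace of $\eta_p$ on $W_B$ is preserved by a lift of the local holonomy, which is a non-periodic element of $G_B$. So this trace is proportional to $\eta_B$. The blocks and the cuts form a tree. We may therefore rescale the $\eta_B$ and the $\eta_p$ so that the trace of $\eta_p$ on $W_B$ is exactly $\eta_B$ whenever $p\in B$.

The $\eta_B^2$ now form a compatible family. Let $Q$ be the formal quadratic differential which they define. A non-periodic germ preserves no structure of order zero, so $\hr(\F)=1$.

Let $g\in G_{B_0}$ be non-periodic. Taking traces gives $1\le r(g)\le r(\F)$. If $Q$ converges, both ranks equal $1$. Assume that $Q$ diverges. Then all the $\eta_B$ diverge, by theorem \ref{glue}, and $r(g)\geq2$ by lemma \ref{one}. There is nothing to prove if $r(g)=\infty$.

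If $r(g)=3$, some $q_{\eta_{B_0}}+c\,\eta_{B_0}^2$ converges. It is the trace of the formal structure $q_Q+cQ$ of $\F$, which thus converges. Hence $r(\F)\le3$.

If $r(g)=2$, there is a constant $c$ such that $\tau_B=u_{\eta_B}+c\,\eta_B$ converges for $B=B_0$. Suppose that $\tau_B$ converges for some block $B$, and let $p$ be a cut on $B$. Then $u_{\eta_p}+c\,\eta_p$ converges by lemma \ref{strong}, and so does its trace on the other block through $p$. Thus all the $\tau_B$ converge. They are also invariant. Indeed, if $\varphi\in G_B$ satisfies $\varphi^*\eta_B=-\eta_B$, then $\varphi^*\tau_B-\tau_B=-2c\,\eta_B$ converges, which forces $c=0$. So the $\tau_B$ form a convergent compatible family, and $r(\F)\le2$.
\end{proof}

If $\F$ is not exceptional, (a) gives $r(\F)=\hr(\F)$, the case $r(\F)=0$ being trivial. This applies to all dicritical germs, and to all germs with a tangent saddle-node. The equality also holds as soon as one singular point of the reduction is non-resonant and analytically linearizable, for instance hyperbolic. Indeed, if such a germ is exceptional, we can take for $g$ in (b) a lift of the holonomy of this point, and $r(g)=1$.

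\begin{cor}\label{algo}
(a) If the last system of (\ref{sys}) has exactly one solution in $\hK$, this solution converges.

(b) Substitute $q=a/b$ in this system and clear denominators, to get $\Phi(a,b)=0$. A non-exceptional germ is Galois reducible if and only if there is an integer $d$ such that, for every $N\ge d$, the conditions
\begin{equation}\label{jets}
\Phi(a,b)\in\mathfrak m^N,\qquad b\notin\mathfrak m^d
\end{equation}
can be satisfied by polynomials $a,b$ of degree at most $N$. Here $\mathfrak m$ is the maximal ideal.
\end{cor}

For given $d$ and $N$, elimination turns the solvability of (\ref{jets}) into a computable constructible condition on a finite jet of a holomorphic equation of $\F$.

\begin{proof}
(a) In both cases of theorem \ref{main}(a) there is a formal invariant quadratic differential. Adding it to a solution gives another one.

(b) We must show that the condition is equivalent to $\hr(\F)\le3$. As $\Phi$ involves only first derivatives of $a$ and $b$, a formal solution gives solutions of (\ref{jets}) by truncation. Conversely, suppose that the constructible sets $Z_N$ of solutions of (\ref{jets}) are all non-empty. Truncation makes them a projective system. Over $\C$, a decreasing sequence of non-empty constructible sets has a non-empty intersection. So some point of $Z_d$ lifts to every $Z_N$. The same argument applied to its fibres gives a point of $Z_{d+1}$ above it which lifts to every $Z_N$, and so on. The limit is a formal solution with $b\neq0$.
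\end{proof}

We now prove the positive part of Theorem 3.

\begin{thm}\label{liou}
Suppose that $\F$ has no dicritical component and no tangent saddle-node, and that all corners have a negative real ratio of eigenvalues. If $\hr(\F)\le3$, then $\hr(\F)\le2$.
\end{thm}

\begin{proof}
Let $(q_B)$ be a compatible family of order three. As in theorem \ref{main}(a), we may assume that all the $G_B$ are infinite. Let $\Pi$ be the set of $b\in\C$ with $\operatorname{Re}b<0$, or with $\operatorname{Re}b=0$ and $\operatorname{Im}b\le0$. Each pair $\{b,-b\}$ has exactly one element in $\Pi$, and $\Pi$ is stable under multiplication by positive reals. In a coordinate $w$, put
$$u^{(b)}=\frac{b-1}{w},\qquad q^{(b)}=\frac{1-b^2}{2w^2}.$$
These are the structures defined by the function $w^b$, or by $\log w$ if $b=0$.

We define a $G_B$-invariant structure $u_B$ of order two. If $G_B^1\neq\{1\}$, let $\eta_B$ be dual to the vector field of lemma \ref{group}(b), and put $u_B=u_{\eta_B}$. If $G^1_B=\{1\}$, the group is linear in a formal coordinate $w$. By lemma \ref{one}, $q_B=q^{(b)}$ for a unique $b\in\Pi$, and we put $u_B=u^{(b)}$. It remains to check (C2).

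At a resonant cut $p$, both adjacent groups have non-trivial elements tangent to the identity, and the traces of $\eta_p$ are proportional to the $\eta_B$. So both structures $u_B$ are traces of $u_{\eta_p}$.

At a non-resonant cut, the hypothesis allows us to scale $\eta_p$ so that both residues are positive. By (C2) the two $q_B$ are the traces of $q_{\eta_p}-\frac12a^2\eta_p^2$, for a unique $a\in\Pi$. We claim that on each side $u_B$ is the trace of $u_{\eta_p}+a\eta_p$. Let $g\in G_B$ be a lift of the local holonomy, and $w$ a formal coordinate which linearizes it. The trace of $\eta_p$ is $\nu\,dw/w$ with $\nu>0$. So $q_B=q^{(a\nu)}$ with $a\nu\in\Pi$, and the claim is that $u_B=u^{(a\nu)}$.

If $G_B^1$ is trivial, this is the definition of $u_B$. Otherwise $g$ preserves the line $\C\eta_B$. As $g'(0)$ is not a root of unity, $\eta_B$ is proportional to $dw/w^{\ell+1}$ for some $\ell\ge1$, and $u_B=u^{(-\ell)}$. By lemma \ref{one} we have $q_B=q_{\eta_B}+c\,\eta_B^2$, and invariance under $g$ forces $c=0$. Hence $q_B=q^{(-\ell)}$, so that $a\nu=-\ell$. This proves the claim, and theorem \ref{glue} concludes.
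\end{proof}

This theorem applies whenever $\F$ is non-dicritical and all the singular points of its reduction are resonant saddles, which includes the class studied in \cite{P2}.

\section{Reduction to dimension two}\label{high}

Let $n\geq3$, and let $\F$ be defined by a holomorphic form whose zero set has codimension at least two. On a generic plane $L$ through the origin, this form has at most an isolated zero \cite{MM}. Fix such a plane and let $\F_L$ be the induced germ.

\begin{prop}\label{plane}
Restriction to $L$ is a bijection from the formal structures of $\F$ onto those of $\F_L$. A structure converges if and only if its restriction does.
\end{prop}

The proof uses a theorem of G.~Faltings \cite{FAL}. \emph{Let $A$ be a complete noetherian local domain of dimension $n$, and $I$ a proper ideal generated by at most $n-2$ elements. Then every meromorphic function on the formal completion of the punctured spectrum of $A$ along $V(I)$ belongs to the fraction field of $A$.}

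\begin{proof}
Write $L=\{z=0\}$, and write the form as $\alpha\,dx+\beta\,dy+\sum\gamma_j\,dz_j$. We may assume that the restrictions $\alpha_0,\beta_0$ of $\alpha,\beta$ to $L$ are non-zero; they are coprime. Put $R=\C[[x,y]]$, with fraction field $k$.

The vector fields $\partial_{z_j}-(\gamma_j/\beta)\partial_y$ commute and are tangent to $\F$. They have a common first integral $Y\in R[1/\beta_0][[z]]$ with $Y=y$ on $L$. In the variables $(x,Y,z)$, system (\ref{sys}) says that the unknown is annihilated by the $\partial_{z_j}$ and solves the system of $\F_L$. An element of the fraction field of $k[[z]]$ annihilated by all the $\partial_{z_j}$ belongs to $k$. Hence every structure of $\F$ over this field, and in particular over $\hK$, has a restriction to $L$ which determines it.

Conversely, substituting $Y$ for $y$ extends any formal structure of $\F_L$ to a structure of $\F$. Its coefficient is a quotient of elements of $R[1/\beta_0][[z]]$. Exchanging $x$ and $y$ gives an extension over $R[1/\alpha_0][[z]]$, and the two agree by uniqueness. The open sets $\alpha_0\ne0$ and $\beta_0\neq0$ cover the punctured spectrum of $R$. So we have a meromorphic function on the completion along $L\setminus\{0\}$, and it belongs to $\hK$ by Faltings' theorem.

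If the structure of $\F_L$ converges, the same construction with the actual flows gives a meromorphic structure near a small sphere of $L$, as in \cite{CLPT}. By Levi's theorem it extends to a neighbourhood of the origin of $\C^n$. By uniqueness it equals the formal extension. The converse is clear.
\end{proof}

Thus $r(\F)=r(\F_L)$ and $\hr(\F)=\hr(\F_L)$. Assertions (a) and (b) of Theorem 2, and corollary \ref{algo}, follow in every dimension.

\section{Examples}\label{ex}

These examples complete the proofs of Theorems 2 and 3. The pair $(\hr,r)=(0,0)$ obviously occurs.

\medskip
\textit{Formal rank one.} Every germ $g\ne1$ tangent to the identity is the holonomy of a saddle with ratio $-1$, and formally conjugate germs give formally conjugate saddles \cite{MR2}. By lemma \ref{strong}, this saddle has $\hr=1$ and $r=r(g)$. Within one formal class, the \'Ecalle--Voronin invariants can be chosen trivial, unitary, binary, or none of these. So $r$ takes the four values $1,2,3,\infty$ in a single formal class of foliations.

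\medskip
\textit{Three blocks.} Let $\ell\ge1$ and $\alpha\in\C\setminus\mathbb R$. On the line bundle $\mathcal O(-\ell)$, with charts $(t,z)$ and $(1/t,t^\ell z)$, let $\mathcal B(\ell,\alpha)$ be the foliation
$$t(t-1)\,dz=z\big(\alpha(2t-1)+z\big)\,dt .$$
It has the first integral
$$J=\frac Pz+\int\frac{P\,dt}{t(t-1)},\qquad P=(t(t-1))^\alpha.$$
Its singular points on the zero section are $t=0,1,\infty$. Near each of them $J$ equals $s^\gamma/v$ up to an additive constant. Here $s$ is a local coordinate on the base, $v$ is an equation of the zero section, and $\gamma$ is $\alpha$, $\alpha$, $-2\alpha-\ell$ respectively. The constants at $0$ and $1$ differ by a non-zero multiple of Euler's integral $\Gamma(\alpha)^2/\Gamma(2\alpha)\neq0$.

The holonomy group acts on $J$ by affine maps. It contains two homotheties with distinct centres and ratios of modulus different from $1$, hence also a non-trivial translation. By lemma \ref{one}, its only invariant formal structures are the structures of order $2$ and $3$ defined by $J$.

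Fix a real number $\epsilon\neq0$. On $\mathcal O(-1)$, consider the foliation with first integral
$$H=z^i\,t^{-1}(t-1)^{1+i-\epsilon}.$$
Its singular point at $t=1$ is hyperbolic if $\epsilon\neq1$, and integrable if $\epsilon=1$. In suitable coordinates we have $H=s^i/v$ at $t=0$ and $H^{-1/\epsilon}=s^{-i/\epsilon}/v$ at $t=\infty$, where $s$ is now an equation of the zero section. By means of these coordinates, glue the first point to the point $t=0$ of $\mathcal B(2,i)$, and the second to the point $t=0$ of $\mathcal B(3,-i/\epsilon)$, as in \cite{LN}. We obtain a foliated neighbourhood of a chain of rational curves with self-intersections $-2,-1,-3$. This chain contracts to a smooth point. The resulting germ $\F_\epsilon$ is non-dicritical, has no saddle-node, and has three blocks whose groups have ranks $2,1,2$.

By lemma \ref{one}, the structures of order $2$ along the middle block are defined by the functions $H^b$, $b\in\C$, with $\log H$ for $b=0$. Those of order $3$ are defined by the same functions, with $b$ and $-b$ identified. The first end of the chain imposes the structure defined by $H$, and the other end that defined by $H^{-1/\epsilon}$. Theorem \ref{glue} gives
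$$\hr(\F_\epsilon)=r(\F_\epsilon)=\begin{cases}2&\text{if }\epsilon=-1,\\ 3&\text{if }\epsilon=1,\\ \infty&\text{otherwise.}\end{cases}$$
This realizes the remaining pairs of Theorem 2. It also shows that compatibility cannot be omitted from Theorem 1, nor the hypothesis on the corners from Theorem 3.

\section{Open problems}

The following points are not settled here.
\begin{itemize}
\item Theorem 2 computes the rank of each exceptional germ. We have not determined which of the values $1,2,3,\infty$ occur in a prescribed exceptional formal class.
\item We give no bound for the integer $d$ of corollary \ref{algo}. Normal forms, which are available in the quasi-homogeneous case, would give a more economical algorithm.
\item Our criteria concern the foliation only. They do not describe the Galois envelope of a vector field defining it.
\end{itemize}

\end{document}
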